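\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}

\title{\bf Invariant norms on discrete series, without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Sorensen: an irreducible locally algebraic representation of a connected reductive $p$-adic group has an invariant norm if its smooth part is essentially discrete series and its central character is integral. For $\GL(n)$ this is the indecomposable case of the Breuil--Schneider conjecture. We restrict the representation to a cocompact lattice. If there were no norm, some matrix over the integral group ring of the lattice would have an $\ell^2$-eigenvalue which is not an algebraic integer. The pigeonhole principle and Hadamard's inequality rule this out.
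\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$. The $p$-adic Langlands program predicts that a potentially semistable representation $\Gal(\bar{\Q}_p/F)\to\GL_n(E)$, with distinct Hodge--Tate weights, gives rise to a unitary Banach representation of $\GL_n(F)$. Here $E$ is a large enough finite extension of $\Q_p$. The Banach space should contain an explicit locally algebraic representation, which must therefore have an invariant norm. Breuil and Schneider [BS] turned this expectation into a precise conjecture.

Start with an $n$-dimensional Frobenius-semisimple Weil--Deligne representation $(r,N)$ of $F$ over $E$, and with integers $i_{1,\sigma}<\cdots<i_{n,\sigma}$ for each embedding $\sigma:F\to E$. The integers determine the irreducible algebraic representation $\xi$ of $\Res_{F/\Q_p}\GL_n$ whose highest weight, for the lower triangular Borel, is $(-i_{n+1-j,\sigma}-j+1)_{j,\sigma}$. The pair $(r,N)$ determines a smooth representation $\pi$ of $\GL_n(F)$ over $E$, by the modified local Langlands correspondence of [BS, \S4].

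\medskip

\noindent{\bf The Breuil--Schneider conjecture.} {\it The following are equivalent.
\begin{enumerate}
\item[(1)] Some potentially semistable representation has $(r,N)$ as its Frobenius-semisimplified Weil--Deligne representation, and the $i_{j,\sigma}$ as the jumps of its Hodge filtration.
\item[(2)] There is a $\GL_n(F)$-invariant non-archimedean norm on $\xi\otimes_E\pi$.
\end{enumerate}}

\noindent Hu [Hu] proved that (2) implies (1). The purpose of this note is to give a simpler proof of the following two theorems, both due to Sorensen [So].

\medskip

\noindent{\bf Theorem A.} {\it If $(r,N)$ is indecomposable, then (1) and (2) are equivalent.}

\medskip

\noindent Indecomposability is meant over $\bar{\Q}_p$. In this case $\pi$ is a generalized Steinberg representation, and (1) is a condition on the central character alone [BS, \S5]. Theorem A thus becomes a special case of a statement about arbitrary reductive groups.

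\medskip

\noindent{\bf Theorem B.} {\it Let $\bG$ be a connected reductive $\Q_p$-group and $G=\bG(\Q_p)$. Let $\xi$ be an irreducible algebraic representation of $\bG_{\bar{\Q}_p}$, and $\pi$ an essentially discrete series representation of $G$ over $\bar{\Q}_p$. There is a $G$-invariant norm on $\xi\otimes\pi$ if and only if its central character takes values in $\bar{\Z}_p^\times$.}

\medskip

\noindent Sorensen first reduces to simple groups, and chooses a model over $\Q$ which is compact at infinity. He then realizes $\pi$ as a local component of an automorphic representation of weight $\xi$, and uses the sup-norm on $p$-adic modular forms. The hard step is the automorphic realization. It follows Clozel [Cl], and relies on the trace formula, the existence of pseudo-coefficients, the Plancherel formula, and a limit multiplicity estimate for non-tempered representations. One can phrase limit multiplicities in terms of lattices instead, as in [KSV, \S3.2], but that version rests on Sauvageot's density principle [Sa].

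We keep Sorensen's idea of using a model which is compact at infinity, but we never realize $\pi$ automorphically, and we use none of the harmonic analysis just listed. The model provides a cocompact lattice $\Gamma$ on which $\xi$ is bounded in the {\it archimedean} sense. Hence the matrix coefficients of $\xi\otimes\pi$ are square-summable on $\Gamma$. In such a representation the usual test for integrality remains valid:
\begin{quote}
{\it If $M\neq0$ is a finitely generated $\Z[\Gamma]$-submodule and $\lambda M\subset M$, then $\lambda$ is an algebraic integer.}
\end{quote}
We apply the test twice. First, it shows that the Hecke eigenvalues of $\pi$ are algebraic. Second, it shows that a suitable finitely generated $\bar{\Z}_p[\Gamma]$-module is not divisible by $p$. The gauge of that module gives the norm.

The test restates the algebraic eigenvalue property, which was conjectured in [DLMSY] and is a theorem of Thom for sofic groups [Th, Theorem 1.1]; see also [JZ]. We prove the case we need from scratch in Section 2, using only linear algebra. Beyond basic facts on algebraic groups and smooth representations, the proof of Theorem B quotes only the two classical theorems which produce $\Gamma$ (Section 3). Both are also used in [So]. Sorensen's method does give something that ours does not, namely an embedding into a space of $p$-adic automorphic forms.

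\section{Square-summable representations}

In this section $\Gamma$ is any residually finite group.

\subsection{Eigenvalues over the integral group ring}

Let $\Gamma$ act on $\ell^2(\Gamma)$ by right translations. The $*$-algebra $M_n(\C[\Gamma])$ then acts on $\ell^2(\Gamma)^n$. For a finite quotient $\bar\Gamma$ it acts in the same way on $\ell^2(\bar\Gamma)^n=\C^N$, where $N=n|\bar\Gamma|$. We write $\bar A$ for the $N\times N$ matrix by which $A$ acts there. If $A$ has entries in $\Z[\Gamma]$, then $\bar A$ has entries in $\Z$.

\begin{thm}\label{eigen}
Every eigenvalue of $A\in M_n(\Z[\Gamma])$ on $\ell^2(\Gamma)^n$ is an algebraic integer.
\end{thm}

\noindent Playing finite quotients against integer determinants is the method of L\"uck [Lu]. It was used in [DLMSY] to exclude Liouville numbers as eigenvalues. We combine it with Dirichlet's construction of a polynomial that is small at a given point. This takes the place of the discriminant estimates and operator algebras of [Th].

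\begin{proof}
Let $Af=\lambda f$, where $f=(f_1,\dots,f_n)$ is a unit vector, and suppose $\lambda$ is not an algebraic integer. Left translations commute with $A$, so we may assume
$$
c:=\frac1{2n}\sum_i|f_i(1)|^2>0.
$$
Let $C$ be $1+|\lambda|$ plus the sum of the absolute values of all coefficients of all entries of $A$. Then $A$ and $A-\lambda$ have norm at most $C$, on $\ell^2(\Gamma)^n$ and in every finite quotient. For a polynomial $Q=\sum q_jx^j$ put $\|Q\|=\sum|q_j|C^j$, so that $\|Q(\bar A)\|\le\|Q\|$.

\medskip

\noindent{\it Step 1. For every $\epsilon\in(0,1)$ there are a finite quotient and an orthonormal basis $e_1,\dots,e_N$ of $\C^N$ such that $\|(\bar A-\lambda)e_k\|\le\epsilon$ for at least $cN$ indices $k$.}

\smallskip

Put $S=1-C^{-2}(A-\lambda)^*(A-\lambda)$. Then $0\le S\le1$ and $Sf=f$. Choose $m\geq1$ with $(1-\epsilon^2/C^2)^m\le c$. Let $\delta_i\in\ell^2(\Gamma)^n$ be the delta function at $1$ in the $i$th coordinate. Since $S^m$ is positive and fixes $f$,
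$$
\langle S^m\delta_i,\delta_i\rangle\ge|\langle\delta_i,f\rangle|^2=|f_i(1)|^2.
$$
The left side is the coefficient of $1\in\Gamma$ in the $i$th diagonal entry of $S^m$. Choose $\bar\Gamma$ so that none of the finitely many $\gamma\neq1$ occurring in $S^m$ maps to $1$. These $\gamma$ have trace zero on $\ell^2(\bar\Gamma)$, and so
$$
\tr\bar S^m=|\bar\Gamma|\sum_i\langle S^m\delta_i,\delta_i\rangle\ge2cN.
$$
Let $(e_k)$ be an orthonormal eigenbasis for $\bar S$. The eigenvalue on $e_k$ is $1-C^{-2}\|(\bar A-\lambda)e_k\|^2\in[0,1]$. If exactly $N_0$ indices satisfy $\|(\bar A-\lambda)e_k\|\le\epsilon$, then $\tr\bar S^m\le N_0+cN$ by the choice of $m$. Hence $N_0\ge cN$.

\medskip

\noindent{\it Step 2. There is a nonzero $Q\in\Z[x]$ such that $|Q(\lambda)|^c\,\|Q\|<1$, and such that $\det Q(\bar A)\ne0$ for every finite quotient.}

\smallskip

Fix an integer $D$ with $c(D-1)>1$, and let $t$ be a large integer. Implied constants will not depend on $t$. There are $(t+1)^{2D}$ polynomials of degree $<2D$ with coefficients in $\{0,\dots,t\}$, and their values at $\lambda$ lie in a square of side $O(t)$. Cut it into $t^{2D}$ equal squares. Two of the polynomials land in the same one, and their difference $P_t\neq0$ satisfies
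\begin{equation}\label{small}
|P_t(\lambda)|=O(t^{1-D}),\qquad\|P_t\|=O(t).
\end{equation}
Let $\mathcal F$ be the set of monic integer polynomials of degree $<2D$ with all roots in the disc $|z|\le C$. It contains $1$, and it is finite because the coefficients are bounded. Write $P_t=R_tQ_t$ with $R_t\in\mathcal F$ of maximal degree and $Q_t\in\Z[x]$. For each $R\in\mathcal F$ we have $R(\lambda)\ne0$, and multiplication by $R$ is injective on the finite-dimensional space of polynomials of degree $<2D$. Therefore $Q_t$ also satisfies (\ref{small}), and
$$
|Q_t(\lambda)|^c\,\|Q_t\|=O(t^{1-c(D-1)})\longrightarrow0.
$$
Take $Q=Q_t$ with $t$ large. The minimal polynomial of an eigenvalue of $\bar A$ is monic and integral. Its roots are again eigenvalues of $\bar A$, so they lie in the disc $|z|\le C$. By the maximality of $R_t$ it cannot divide $Q$. Thus $\det Q(\bar A)\neq0$.

\medskip

\noindent{\it Step 3. The contradiction.}

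\smallskip

Write $Q(x)=Q(\lambda)+\tilde Q(x)(x-\lambda)$. Choose $\epsilon$ so small that $\eta=|Q(\lambda)|+\epsilon\|\tilde Q\|$ satisfies $\eta^c\|Q\|<1$. As $\|Q\|\ge1$, we have $\eta<1$. With the quotient and basis of Step 1, $\|Q(\bar A)e_k\|$ is at most $\eta$ for at least $cN$ indices, and at most $\|Q\|$ for all of them. Since $\det Q(\bar A)$ is a nonzero integer, Hadamard's inequality gives
\[
1\le|\det Q(\bar A)|\le\prod_k\|Q(\bar A)e_k\|\le\bigl(\eta^c\|Q\|\bigr)^N<1.\qedhere
\]
\end{proof}

\subsection{A test for integrality}

\begin{df}
A complex representation $U$ of $\Gamma$, equipped with an inner product, is square-summable if $\sum_{\gamma}|\langle\gamma v,v'\rangle|^2<\infty$ for all $v,v'\in U$. The inner product need not be invariant.
\end{df}

\noindent This property passes to subrepresentations and finite direct sums.

\begin{cor}\label{test}
Let $M$ be a nonzero finitely generated $\Z[\Gamma]$-submodule of a square-summable representation. If $\lambda\in\C$ and $\lambda M\subset M$, then $\lambda$ is an algebraic integer.
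\end{cor}

\begin{proof}
Choose generators $v_1,\dots,v_n$ with $v_1\ne0$, and write $\lambda v_i=\sum_jA_{ij}v_j$ with $A_{ij}\in\Z[\Gamma]$. The functions $f_i(\gamma)=\langle\gamma v_i,v_1\rangle$ form a vector $f\in\ell^2(\Gamma)^n$ with $Af=\lambda f$ and $f_1(1)\ne0$.
\end{proof}

\section{Lattices in definite groups}

\subsection{Notation}

From now on we identify $\C$ with $\bar{\Q}_p$ by a field isomorphism $\iota$. This one field carries two absolute values, $|\cdot|$ and $|\cdot|_p$. Inner products refer to the first. Norms and seminorms will refer to the second, and are non-archimedean. We write $\OO=\{x:|x|_p\le1\}$. By Krasner's lemma, the subfield $\bar\Q$ is dense for $|\cdot|_p$.

\subsection{Construction of the lattice}

We quote two results. The first is due to Borel and Harder [BH, Theorem B]. The second is a case of the compactness criterion for $S$-arithmetic groups [PR, \S5.4].

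\begin{thm}\label{BH}
Let $k$ be a number field, $\Sigma$ a finite set of places, and $\bH^*$ a simply connected, absolutely almost simple $k$-group. Given a $k_v$-form of $\bH^*$ for each $v\in\Sigma$, there is a $k$-form of $\bH^*$ with these localizations.
\end{thm}

\begin{thm}\label{compact}
Let $\bH\subset\GL_m$ be a connected semisimple $\Q$-group with $\bH(\R)$ compact. Then $\bH(\Q)\cap\GL_m(\Z[1/p])$ is discrete and cocompact in $\bH(\Q_p)$.
\end{thm}

\begin{lem}\label{lattice}
Let $\bH$ be a simply connected semisimple $\Q_p$-group, and $\xi$ an algebraic representation of $\bH_{\bar{\Q}_p}$ on a space $W$. There are a residually finite, discrete, cocompact subgroup $\Gamma\subset\bH(\Q_p)$ and a basis $(w_i)$ of $W$, such that the matrix entries of $\xi(\Gamma)$ lie in $\bar\Q$ and are bounded for $|\cdot|$.
\end{lem}

\begin{proof}
The group $\bH$ is a product of groups $\Res_{F/\Q_p}\bH'$, with $F/\Q_p$ finite and $\bH'$ simply connected and absolutely almost simple. For each factor choose a totally real field $k$ with $k\otimes\Q_p\simeq F$. (By Krasner's lemma one may take $k=\Q[x]/(P)$, where $P$ is $p$-adically close to a defining polynomial of $F$, and is close over $\R$ to a polynomial of the same degree with distinct real roots.) Apply Theorem \ref{BH} to the split $k$-group of the same type as $\bH'$. It gives a $k$-model of $\bH'$ which is compact at every real place. Restricting scalars and taking the product, we obtain a $\Q$-model of $\bH$ with $\bH(\R)$ compact.

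Let $\Gamma$ be the group in Theorem \ref{compact}. Reduction modulo the primes $\ell\ne p$ shows that it is residually finite. By highest weight theory, the representation $\xi$ of $\bH_{\bar{\Q}_p}=\bH_\C$ descends to $\bar\Q$; choose a basis defined over $\bar\Q$. The entries of $\xi(\Gamma)$ are algebraic because $\Gamma\subset\bH(\Q)$, and bounded because $\Gamma\subset\bH(\R)$.
\end{proof}

\noindent{\it Remark.} For Theorem A we only need $\bH'=\SL_n$, and then Theorem \ref{BH} is unnecessary. Choose an integer $a<0$ which is a square in $\Q_p$, and use the special unitary group of the form $\sum x_i\bar x_i$ for $k(\sqrt a)/k$.

\section{Invariant norms}

\subsection{Restriction to the lattice}

We use the same definition as [So].

\begin{df}
An irreducible admissible representation $\pi$ of $G$ over $\bar{\Q}_p$ is essentially discrete series if, for some identification $\iota:\C\simeq\bar{\Q}_p$ and some smooth character $\nu$, the twist $\pi\otimes\nu$ is unitary and its matrix coefficients are square-integrable modulo the center.
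\end{df}

\noindent Let $\bG$, $\xi$ and $\pi$ be as in Theorem B, and use such an $\iota$. Let $W$ be the space of $\xi$, and put $V=W\otimes\pi$. Let $Z$ be the center of $G$, let $\bH$ be the simply connected cover of the derived group of $\bG$, and put $H=\bH(\Q_p)$. We let $H$ act through the natural map $j:H\to G$. The homomorphism
$$
Z\times H\longrightarrow G
$$
comes from a central isogeny. So it is open and has finite kernel, and its image has finite index, by the finiteness of local Galois cohomology [PR, \S6.4].

Since $Z$ acts on $\pi$ by a smooth character, it follows that $\pi|_H$ is admissible. The character $|\nu|$ is trivial on $H$, as $\bH$ is semisimple. Therefore $\pi$ has an $H$-invariant inner product. Its matrix coefficients lie in $L^2(H)$, because $H\to G/Z$ is open with finite kernel.

Take $\Gamma\subset H$ and $(w_i)$ from Lemma \ref{lattice}. Give $W$ the inner product for which $(w_i)$ is orthonormal, and give $V$ the product inner product.

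\begin{lem}\label{summable}
The representations $\pi$ and $V$ of $\Gamma$ are square-summable.
\end{lem}

\begin{proof}
Let $u,u'\in\pi$, with $u$ fixed by a compact open subgroup $K\subset H$. Then
$$
\mathrm{vol}(K)\sum_{\gamma\in\Gamma}|\langle\gamma u,u'\rangle|^2\le|\Gamma\cap K|\int_H|\langle hu,u'\rangle|^2\,dh<\infty.
$$
A matrix coefficient of $V$ is a finite sum of such functions of $\gamma$, each multiplied by a matrix entry of $\xi(\gamma)$, and these entries are bounded.
\end{proof}

\subsection{Hecke eigenvalues}

Fix a compact open subgroup $K\subset H$ with $\pi^K\ne0$, and a finite set $X$ with $H=\Gamma XK$. Choose an orthonormal basis $u_1,\dots,u_d$ of $\pi^K$, and put $\bu=(u_1,\dots,u_d)\in\pi^{\oplus d}$. The next lemma is a form of the known fact that discrete series of semisimple groups are defined over $\bar\Q$, which is proved by other means in [KSV].

\begin{lem}\label{algebraic}
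For every $h\in H$, the number $\langle h\bu,\bu\rangle$ is algebraic.
\end{lem}

\begin{proof}
Write $KhK=h_1K\sqcup\dots\sqcup h_tK$. The Hecke operator $T=\sum h_i$ on $\pi^K$ has trace $t\langle h\bu,\bu\rangle$, so it is enough to show that its eigenvalues are algebraic. Suppose $Tu=\lambda u$ with $0\neq u\in\pi^K$. The module $M=\Z[H]u$ is generated over $\Z[\Gamma]$ by the finite set $Xu$. Moreover $\lambda M\subset M$, since $\lambda u=\sum h_iu\in M$. Now apply Corollary \ref{test}.
\end{proof}

\subsection{A seminorm invariant under the lattice}

\begin{lem}\label{seminorm}
There is a nonzero $\Gamma$-invariant seminorm on $V$.
\end{lem}

\begin{proof}
Let $\Pi\subset\pi^{\oplus d}$ be the span of $H\bu$, and put $U=W\otimes\Pi\subset V^{\oplus d}$. As $\pi^{\oplus d}$ is admissible and unitary for $H$, it equals $\Pi\oplus\Pi^\perp$. So there is a $\Gamma$-equivariant surjection $V^{\oplus d}\to U$. The pullback of a nonzero seminorm on $U$ is nonzero on at least one copy of $V$. It therefore suffices to treat $U$.

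Let $U_0$ be the $\bar\Q$-span of the vectors $w_i\otimes h\bu$, for $h\in H$. It is $\Gamma$-stable by Lemma \ref{lattice}, and the inner product is $\bar\Q$-valued on it by Lemma \ref{algebraic}. Vectors of $U_0$ which are independent over $\bar\Q$ thus have an invertible Gram matrix, and remain independent over $\C$. In other words, $U=U_0\otimes_{\bar\Q}\C$.

Let $v_1,\dots,v_n\in U_0$ be the vectors $w_i\otimes x\bu$ with $x\in X$, and put
$$
L=\sum_a\OO[\Gamma]\,v_a.
$$
This module spans $U$, since $W\otimes\gamma x\bu=\gamma(W\otimes x\bu)$. We claim that $L\ne U$. Otherwise there are relations
\begin{equation}\label{relation}
p^{-1}v_a=\sum_{b,\gamma}c_{a,b,\gamma}\,\gamma v_b\qquad(1\le a\le n),
\end{equation}
with $\gamma$ running over a finite set and $c_{a,b,\gamma}\in\OO$. Regard (\ref{relation}) as a system of linear equations for the $c_{a,b,\gamma}$. It is defined over $\bar\Q$, so its algebraic solutions are $p$-adically dense among all its solutions. As $\OO$ is open, we may assume that all $c_{a,b,\gamma}$ lie in $\OO\cap k$ for a number field $k$.

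The ring $\OO\cap k$ is the localization of the ring of integers $R$ of $k$ at the prime $\{x\in R:|x|_p<1\}$. Hence there is an $s\in R$ with $|s|_p=1$ and all $sc_{a,b,\gamma}\in R$. The module $M=\sum_aR[\Gamma]v_a$ is nonzero and finitely generated over $\Z[\Gamma]$, and (\ref{relation}) shows that $(s/p)M\subset M$. By Lemma \ref{summable} and Corollary \ref{test}, $s/p$ is an algebraic integer. But $|s/p|_p>1$. This proves the claim.

The gauge $v\mapsto\inf\{|\alpha|_p:v\in\alpha L\}$ is a $\Gamma$-invariant seminorm on $U$. It is at least $1$ outside $L$, so it is nonzero.
\end{proof}

\subsection{From the lattice to the whole group}

\begin{proof}[Proof of Theorem B]
Let $\omega$ be the central character of $V$. If there is an invariant norm, then $\|v\|=\|zv\|=|\omega(z)|_p\|v\|$ for $z\in Z$, so $|\omega|_p=1$.

Conversely, assume $|\omega|_p=1$, and let $q$ be the seminorm of Lemma \ref{seminorm}. It is invariant under $Zj(\Gamma)$. Since $Zj(H)$ has finite index in $G$ and $\Gamma$ is cocompact in $H$, we have $G=Zj(\Gamma)\Omega$ for a compact set $\Omega$. Put
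$$
\|v\|=\sup_{g\in G}q(gv)=\sup_{g\in\Omega}q(gv).
$$
This is finite: a vector of $\pi$ has only finitely many translates under $\Omega$, and the matrix entries of $\xi$ are $p$-adically bounded on $\Omega$. So $\|\cdot\|$ is a nonzero $G$-invariant seminorm.

Its kernel $V'$ is a proper $G$-stable subspace, and it remains to recall why $V$ is irreducible [Pr]. Suppose $\sum w_i\otimes y_i\in V'$ with, say, $y_1\ne0$. An open subgroup of $G$ fixing all the $y_i$ is Zariski dense in $\bG$. By Burnside's theorem, its image under $\xi$ spans $\mathrm{End}(W)$. Hence $V'$ contains $W\otimes y_1$, whose translates span $V$. This is a contradiction, so $V'=0$ and $\|\cdot\|$ is a norm.
\end{proof}

\begin{proof}[Proof of Theorem A]
For indecomposable $(r,N)$, condition (1) holds if and only if the central character of $\xi\otimes_E\pi$ is integral [BS, \S5, in particular Proposition 5.3]. The representation $\pi\otimes_E\bar{\Q}_p$ is a generalized Steinberg representation, hence essentially discrete series [Ze, Theorem 9.3]. If (1) holds, Theorem B for $\bG=\Res_{F/\Q_p}\GL_n$ gives an invariant norm over $\bar{\Q}_p$, which we restrict to $\xi\otimes_E\pi$. Conversely, an invariant norm forces the central character to be integral.
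\end{proof}

\end{document}
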